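\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A Sharp Donsker Theorem for Martingale Empirical Processes and Testing for Change under Arbitrary Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The martingale part of the empirical process of a time series is studied without mixing conditions and without a model for the dependence. The uniform entropy inequality of Dudley, Koltchinskii and Pollard is extended to adapted sequences. Dependence enters the bound through a single factor, determined by the information density $\iota$ between an observation and its past. For stationary ergodic sequences it follows that the two-parameter martingale empirical process converges, for every bounded class with a finite uniform entropy integral, provided that $\int_1^\infty\sqrt{\Prob(\iota>t)/t}\,dt<\infty$. No weaker condition on the tail of $\iota$ suffices, even for distribution functions. In particular, finite mutual information is not enough. As an application, the Wilcoxon change-point test is shown to have the same asymptotic size and local power as for independent data in volatility models with symmetric innovations, whatever the memory, the leverage and the tail index.
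\end{abstract}

\noindent{\it Keywords:} martingale empirical process; uniform entropy; information density; long memory stochastic volatility; change-point tests

\section{Introduction}

The size of a financial return is much easier to predict than its sign, and the dependence between sizes may persist over very long periods. Most models for this behavior have the form
\begin{equation}\label{eq:vol}
X_j=\sigma_j\varepsilon_j,
\end{equation}
where, for some filtration $\{\cF_j\}$,
\begin{itemize}
\item the volatility $\sigma_j$ is $\cF_{j-1}$-measurable;
\item the innovation $\varepsilon_j$ is $\cF_j$-measurable and independent of $\cF_{j-1}$.
\end{itemize}
An important case is the long memory stochastic volatility (LMSV) model of Breidt et al.\ (1998). In the version with leverage studied by Betken and Kulik (2017),
\begin{equation}\label{eq:lmsv}
\sigma_j=\sigma(Y_j),\qquad Y_j=\sum_{k\geq 1}c_k\eta_{j-k},\qquad \sum_{k\geq1}c_k^2=1,
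\end{equation}
where the pairs $(\varepsilon_j,\eta_j)$ are i.i.d.\ and generate the filtration, and $\eta_j$ is standard normal.

Rank tests for a structural change are functionals of the two-parameter empirical process. Under long memory, limit theorems for mixing sequences are not available, and one starts from the decomposition
\begin{equation}\label{eq:dec}
\sum_{j=1}^k\big(g(X_j)-\E g(X_j)\big)=M_k(g)+R_k(g),\qquad M_k(g)=\sum_{j=1}^k\big(g(X_j)-P_jg\big),
\end{equation}
where $P_j$ is the conditional law of $X_j$ given $\cF_{j-1}$. The part $R_k$ carries the memory and has to be analyzed model by model. The martingale part $M_k$ satisfies a functional central limit theorem for each square integrable $g$ as soon as the sequence is stationary and ergodic. The difficulty is uniformity in $g$. For the LMSV model and indicators of half-lines, this is the main technical step in Betken and Kulik (2017, Lemma 3.6). We ask when uniformity holds in general.

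\subsection{Uniform limit theorems for martingales}

For independent observations, every class with a finite uniform entropy integral and a square integrable envelope is a Donsker class; see Dudley (1978), Koltchinskii (1981) and Pollard (1982). This covers all Vapnik--Chervonenkis (VC) classes. Adams and Nobel (2010) proved that the uniform law of large numbers for VC classes extends to all stationary ergodic sequences.

Uniform central limit theorems for martingales were obtained by Levental (1989), Bae and Levental (1995) and Nishiyama (2000). They require brackets, partitions or coverings which control the conditional variances. Such conditions can be checked for half-lines when the conditional laws are regular, as is also assumed in Koul and Ossiander (1994), Koul and Stute (1999) and Wu (2003). Uniform entropy, however, provides no quantitative bound on brackets.

The same suprema arise in online learning. For a class of sets, $\E\sup_g|M_n(g)|$ is of order $\sqrt n$ for all adapted sequences when the Littlestone dimension is finite (Alon et al., 2021). This fails for half-lines. If the $P_j$ have densities bounded by $K$, Haghtalab et al.\ (2021) obtain bounds of order $\sqrt{n\log(nK)}$ for VC classes, and Block et al.\ (2022) treat real-valued classes with further logarithmic factors. Block and Polyanskiy (2023) and Blanchard et al.\ (2026) allow unbounded densities by truncating them at one level. All these bounds for VC classes exceed $\sqrt n$ by a factor that grows with $n$, so they do not yield tightness.

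\subsection{Main findings}

Let $\iota_j=\log\frac{dP_j}{d\mu}(X_j)$, where $\mu$ is any fixed probability measure, for instance the marginal law. Our findings are the following.
\begin{itemize}
\item[A:] The classical uniform entropy inequality holds for adapted sequences, with an additional factor that depends only on the tails of the $\iota_j$ (Theorem \ref{thm:max}). Densities bounded by $K$ cost a factor $\sqrt{1+\log K}$, however large the class is. No factor depending on $n$ appears.
\item[B:] For stationary ergodic sequences, the martingale part converges to a Gaussian process for all bounded classes with a finite uniform entropy integral if
\begin{equation}\label{eq:test}
\int_1^\infty\sqrt{\frac{\Prob(\iota_1>t)}{t}}\,dt<\infty .
\end{equation}
Unbounded classes are covered too, and the condition may be checked at any lag (Theorem \ref{thm:donsker}). In the LMSV model it always holds at a suitable lag.
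\item[C:] The integral test \eqref{eq:test} is exact for every VC class of infinite Littlestone dimension (Theorem \ref{thm:sharp}). For distribution functions, tightness can fail in model \eqref{eq:vol} with $\sigma_j\in[1,2]$, random signs as innovations and finite mutual information between $X_1$ and the past.
\item[D:] For conditionally symmetric observations, the Wilcoxon change-point test is asymptotically distribution-free and is not affected by long memory (Theorem \ref{thm:wil}). This settles the case, left open in Betken and Kulik (2017), in which their limit degenerates.
\end{itemize}

The proofs combine several known ideas. We use the rejection sampling coupling of Haghtalab et al.\ (2021) and Block et al.\ (2022), and the sequential symmetrization of Rakhlin et al.\ (2011). We chain with probability measures in place of nets, as in Audibert and Bousquet (2007), Alon et al.\ (2021) and Block et al.\ (2021). The main new step is Lemma \ref{lem:code}, which constructs these measures from the uniform entropy at a cost that is linear in the logarithm of the density bound. It borrows the use of boosting for sample compression (Freund, 1995; Moran and Yehudayoff, 2016; Hanneke et al., 2019) and the intersection of intervals from Lepski (1990). The counterexample is a stationary multiscale version of the binary search of Littlestone (1988) and Ben-David et al.\ (2009).

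Section \ref{sec:prel} fixes the notation. Section \ref{sec:main} contains the results on the martingale part and their proofs. The change-point problem is treated in Section \ref{sec:cp}, and examples are given in Section \ref{sec:ex}. Two technical lemmas are proved in the supplementary material.

\section{Preliminaries}\label{sec:prel}

The letters $C,c$ denote positive absolute constants which may change from line to line. We write $Qg=\int g\,dQ$ and $\|g\|_Q^2=Qg^2$. A random sign takes the values $\pm1$ with probability $1/2$.

\subsection{Uniform entropy}

Let $\cG$ be a class of measurable functions on a Polish space $S$, with a finite measurable envelope $G\geq|g|$. For classes of sets we take $G=1$. We assume throughout that every $g\in\cG$ is a pointwise limit of a sequence from a fixed countable subclass, so that the suprema below are measurable. Put
\[
H(s)=\sup_Q\log N\big(s\|G\|_Q,\cG,L^2(Q)\big),\qquad J=\int_0^1\sqrt{1+H(s)}\,ds .
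\]
Here $Q$ runs over the finitely supported probability measures with $\|G\|_Q>0$, and $N$ counts closed balls with centers in $\cG$. We have $J<\infty$ for VC classes, and whenever $H(s)=O(s^{-a})$ with $a<2$. Replacing $Q$ by a multiple of $G^{-2}Q$ shows that the functions $g/G$ have an $s$-net of cardinality at most $e^{H(s)}$ in $L^2(Q)$, for every finitely supported $Q$ on $\{G>0\}$.

Let $\mu$ be a probability measure with $\mu G^2<\infty$, and let $\cG_\delta=\{g-g':g,g'\in\cG,\ \|g-g'\|_\mu<\delta\}$. If $J<\infty$, then $\cG$ is totally bounded in $L^2(\mu)$, and
\begin{equation}\label{eq:kp}
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1{\sqrt N}\E\sup_{u\in\cG_\delta}\Big|\sum_{i=1}^N\rho_iu(Z_i)\Big|=0
\end{equation}
for independent $Z_i$ with law $\mu$ and independent random signs $\rho_i$; see van der Vaart and Wellner (1996, Theorem 2.5.2 and its proof).

\subsection{Information density}

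Let $\{X_j\}$ be an $S$-valued sequence adapted to $\{\cF_j\}$. Define $P_j$ and $M_k$ as in \eqref{eq:dec}, and write
\[
\|M\|_{n,\cG}=\max_{k\leq n}\sup_{g\in\cG}|M_k(g)| .
\]
If $P_j\ll\mu$ almost surely, we choose the density $p_j(x)$ as a measurable function of $(P_j,x)$ and call $\iota_j=\log p_j(X_j)$ the \emph{information density}. When $\mu$ is the law of $X_j$, its mean is the mutual information between $X_j$ and $\cF_{j-1}$. Any other $\mu$ gives a mean at least as large.

We call the sequence \emph{stationary and ergodic} if $X_j=X_0\circ T^j$ and $\cF_j=T^{-j}\cF_0$ for an invertible ergodic measure preserving transformation $T$. Its marginal law is denoted by $P$. For such sequences we use the following condition.

\medskip\noindent\textbf{Condition (I).} There are a lag $q\geq1$ and a probability measure $\mu$ with $\mu G^2<\infty$ such that the conditional law of $X_q$ given $\cF_0$ almost surely has a density $p$ with respect to $\mu$, and $\iota=\log p(X_q)$ satisfies
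\[
\int_0^\infty\Big(\frac1t\,\E\big[G^2(X_q)1_{\{\iota>t\}}\big]\Big)^{1/2}dt<\infty .
\]

We also say that (I) holds if $X_j=\psi(\tilde X_j)$ for a stationary adapted sequence $\{\tilde X_j\}$ which satisfies it with the envelope $G\circ\psi$. This is harmless, because passing to the class $\cG\circ\psi$ does not change $M$ and does not increase $H$.

For $G=1$, the condition says that $\sqrt{\iota^+}$ belongs to the Lorentz space $L_{2,1}$, which is familiar from the multiplier central limit theorem (Ledoux and Talagrand, 1986). By the Cauchy--Schwarz inequality, it holds if $\E[\iota^+\log^{1+\delta}(1+\iota^+)]<\infty$ for some $\delta>0$.

\section{The martingale empirical process}\label{sec:main}

\subsection{Limit theorem and its optimality}

The first result does not require stationarity.

\begin{theorem}\label{thm:max}
Assume that $J<\infty$, that $\mu G^2<\infty$, and that $P_j\ll\mu$ almost surely for $j\leq n$. Put $\pi_n(t)=n^{-1}\sum_{j\leq n}\E[G^2(X_j)1_{\{\iota_j>t\}}]$. Then
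\[
\E\|M\|_{n,\cG}\leq C\,J\sqrt n\,\Big(\|G\|_\mu+\int_0^\infty\sqrt{\frac{\pi_n(t)}{t}}\,dt\Big),
\]
whenever the right-hand side is finite.
\end{theorem}

For an i.i.d.\ sample from $\mu$ the integral vanishes, and we recover the classical inequality. If $G=1$ and $p_j\leq K$, the bound is $CJ\sqrt{n(1+\log K)}$.

\begin{theorem}\label{thm:donsker}
Assume that $\{X_j\}$ is stationary and ergodic, that $J<\infty$, and that {\rm (I)} holds. Then
\[
\frac1{\sqrt n}M_{\lfloor nt\rfloor}(g)\Rightarrow\mathbb K(t,g)\qquad\text{in }\ell^\infty([0,1]\times\cG),
\]
where $\mathbb K$ is a tight centered Gaussian process with covariance
\[
\E\,\mathbb K(t,g)\mathbb K(t',g')=(t\wedge t')\,\E\big[P_1(gg')-P_1g\,P_1g'\big].
\]
The sequence is asymptotically equicontinuous with respect to $|t-t'|+\|g-g'\|_P$.
\end{theorem}

Thus, under (I), the empirical process in \eqref{eq:dec} has the same limits as $R_k$ under every normalization of larger order than $\sqrt n$. Under the normalization $\sqrt n$, it is asymptotically tight if and only if $R_k$ is.

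A class of sets $\cC$ has \emph{infinite Littlestone dimension} if it shatters binary trees of every depth $d$. This means that there are points $x_v$, indexed by the binary words $v$ of length less than $d$, such that for every $b\in\{0,1\}^d$ some $A\in\cC$ satisfies $1_A(x_{b_1\dots b_{i-1}})=b_i$ for all $i\leq d$. Half-lines have this property, by bisection, and so do orthants, half-spaces and balls.

\begin{theorem}\label{thm:sharp}
Let $\cC$ have infinite Littlestone dimension, and let $\pi:[0,\infty)\to[0,1]$ be non-increasing with $\int_1^\infty\sqrt{\pi(t)/t}\,dt=\infty$. There are a stationary ergodic sequence, a probability measure $\mu$ with $P_1\ll\mu$, and integers $N_i\to\infty$ such that
\[
\Prob(\iota_1>t)\leq\pi(t)\quad(t\geq3),\qquad\frac1{\sqrt{N_i}}\sup_{A\in\cC}|M_{N_i}(1_A)|\overset{\Prob}{\longrightarrow}\infty .
\]
For the class of half-lines, the sequence can be taken of the form \eqref{eq:vol}, with $\sigma_j\in[1,2]$, independent random signs $\varepsilon_j$, and $\cF_j=\sigma(X_i,i\leq j)$.
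\end{theorem}

Together, Theorems \ref{thm:donsker} and \ref{thm:sharp} give an exact criterion.

\begin{corollary}
Let $\cC$ be a VC class of infinite Littlestone dimension, and let $\pi:[0,\infty)\to[0,1]$ be non-increasing. The conclusion of Theorem \ref{thm:donsker} holds for all stationary ergodic sequences that have an information density with $\Prob(\iota_1>t)\leq\pi(t)$ for large $t$ if and only if $\int_1^\infty\sqrt{\pi(t)/t}\,dt<\infty$.
\end{corollary}

The criterion concerns all sequences with a given tail bound. We do not claim that (I) is necessary for an individual sequence. The choice $\pi(t)=1/(t\log^2t)$ for large $t$ shows that finite mutual information does not suffice. The next result gives the exact worst-case order in that situation.

\begin{corollary}\label{cor:kl}
Let $G=1$, $J<\infty$, $P_j\ll\mu$ and $n^{-1}\sum_{j\leq n}\E\iota_j\leq I$. Then
\[
\E\|M\|_{n,\cG}\leq CJ\sqrt{(1+I)\,n\log(en)} .
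\]
For every class of sets of infinite Littlestone dimension and all large $n$, there is an adapted sequence with $I\leq C$ and $\E\|M\|_{n,\cG}\geq c\sqrt{n\log n}$.
\end{corollary}

For comparison, truncating $\iota_j$ at a single level $u$ leads to terms of order $\sqrt{nu}$ and $n/u$, and hence only to the rate $n^{2/3}$.

\subsection{Proof of Theorem \ref{thm:max}}

We split each conditional law according to the size of its density. Put $K_{-1}=0$ and $K_l=\exp(2^l)$ for $l\geq0$, and define
\begin{align*}
A_{j,l}&=\{x:K_{l-1}<p_j(x)\leq K_l\},\qquad v_l=\frac1n\sum_{j=1}^n\E\big[(G^21_{A_{j,l}})(X_j)\big],\\
M^l_k(g)&=\sum_{j=1}^k\Big((g1_{A_{j,l}})(X_j)-P_j(g1_{A_{j,l}})\Big).
\end{align*}
Then $v_0\leq e\,\mu G^2$ and $v_l\leq\pi_n(2^{l-1})$ for $l\geq1$. Since $\pi_n(1)<\infty$, each $G(X_j)$ is square integrable, and $M=\sum_lM^l$ by dominated convergence. We bound each layer $M^l$ separately.

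\paragraph{Coupling.}
The first lemma replaces a layer by a sum of random signs, evaluated at points that are selected predictably from an i.i.d.\ array. We adjoin to $S$ a dummy point $\partial$, at which all functions vanish, and put $Z_{j,0}=\partial$.

\begin{lemma}\label{lem:couple}
Fix $l$ and let $L=\lceil K_l\rceil$. On some probability space there are
\begin{itemize}
\item independent random signs $\rho_1,\dots,\rho_n$ and a $\sigma$-field $\cA$ independent of them;
\item independent $\cA$-measurable variables $Z_{j,i}$, $j\leq n$, $1\leq i\leq L$, with law $\mu$;
\item indices $i_j\in\{0,\dots,L\}$, measurable with respect to $\cA\vee\sigma(\rho_1,\dots,\rho_{j-1})$,
\end{itemize}
such that $\E\sum_{j}G^2(Z_{j,i_j})=nv_l/2$ and, for $\mathcal U=\cG$ and for $\mathcal U=\cG_\delta$,
\[
\E\|M^l\|_{n,\mathcal U}\leq4\,\E\max_{k\leq n}\sup_{u\in\mathcal U}\Big|\sum_{j=1}^k\rho_ju(Z_{j,i_j})\Big| .
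\]
\end{lemma}

The proof is given in Section \ref{sec:S1}.

\paragraph{Chaining.}
The selected points depend on the signs, so nets for their empirical measure cannot be fixed in advance. Nets for the whole array would cost a power of $L$. The next lemma provides a substitute which works simultaneously for all measures with a bounded density.

\begin{lemma}\label{lem:code}
Let $\Lambda$ be a finite set and $\Phi$ a class of functions $\Lambda\to[-1,1]$. Assume that, for each $s\in(0,1]$ and each probability measure $Q$ on $\Lambda$, the class $\Phi$ contains an $s$-net for $L^2(Q)$ of cardinality at most $e^{H(s)}$. Let $\lambda$ be a probability measure on $\Lambda$. For every $r\geq1$ there is a finitely supported probability measure $\nu_r$ on $[-1,1]^\Lambda$ such that
\[
\nu_r\big\{h:\|\phi-h\|_Q\leq136\cdot2^{-r}\big\}\geq(eD)^{-\kappa_r}
\]
for all $\phi\in\Phi$, all $D\geq1$ and all probability measures $Q\leq D\lambda$. Here
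\[
\kappa_r=C_0\sum_{i=1}^r(r-i+1)^2\big(1+H(2^{-i})\big),
\]
and $C_0\geq1$ is an absolute constant.
\end{lemma}

The proof is given in Section \ref{sec:S2}. The numbers $\kappa_r$ increase with $r$, and
\begin{equation}\label{eq:sum}
\sum_{r\geq1}2^{-r}\sqrt{\kappa_r}\leq\sqrt{C_0}\sum_{i\geq1}\sqrt{1+H(2^{-i})}\sum_{r\geq i}(r-i+1)2^{-r}\leq8\sqrt{C_0}\,J .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $z_{j,i}\in S$, $j\leq n$, $1\leq i\leq L$, be fixed points, let $z_{j,0}=\partial$, and let $i_j\in\{0,\dots,L\}$ be a function of the independent random signs $\rho_1,\dots,\rho_{j-1}$. Put $U=\sum_jG^2(z_{j,i_j})$ and $\Gamma=\sum_{j,i}G^2(z_{j,i})$. Then, for all $a,m>0$,
\[
\E\max_{k\leq n}\sup_{g\in\cG}\Big|\sum_{j=1}^k\rho_jg(z_{j,i_j})\Big|\leq CJ\Big(\frac{m+\E U}{a}+a\log\Big(e+\frac\Gamma m\Big)\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\Gamma>0$. Let $\Lambda=\{(j,i):G(z_{j,i})>0\}$ and $\lambda(j,i)=G^2(z_{j,i})/\Gamma$. Let $\Phi$ consist of the functions $(j,i)\mapsto g(z_{j,i})/G(z_{j,i})$, $g\in\cG$. Denote by $\Lambda'$ the random set of selected pairs $(j,i_j)$ that lie in $\Lambda$, and define the random probability measure
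\[
Q=\frac{\Gamma\,\lambda|_{\Lambda'}+m\lambda}{U+m}\leq D\lambda,\qquad D=1+\frac\Gamma m .
\]
For $u:\Lambda\to\R$ put
\[
S_k(u)=\sum\rho_jG(z_{j,i_j})u(j,i_j),\qquad V_k(u)=\sum G^2(z_{j,i_j})u^2(j,i_j),
\]
where both sums run over $j\leq k$ with $(j,i_j)\in\Lambda$. Then $V_k(u)\leq(U+m)\|u\|_Q^2$, and we have to bound $\max_k\sup_{\phi\in\Phi}|S_k(\phi)|$.

Take $\nu_r$ from Lemma \ref{lem:code}, and let $\nu_0$ be the point mass at the zero function. For $\phi\in\Phi$, let $h_r$ be the mean of $\nu_r$ conditioned on the ball $B_r=\{h:\|\phi-h\|_Q\leq136\cdot2^{-r}\}$. Then $h_0=0$ and $\|\phi-h_r\|_Q\to0$, so that
\begin{equation}\label{eq:tele}
S_k(\phi)=\sum_{r\geq1}S_k(h_r-h_{r-1}).
\end{equation}
Fix $r\geq1$ and $\theta>0$. The process
\[
W_k=\iint\cosh\big(\theta S_k(h-h')\big)\exp\big(-\tfrac12\theta^2V_k(h-h')\big)\,d\nu_r(h)\,d\nu_{r-1}(h')
\]
is a positive supermartingale with $W_0=1$, and it does not depend on $\phi$. The maximal inequality gives $\Prob(\max_kW_k>e^x)\leq e^{-x}$, and hence $\E\log\max_{0\leq k\leq n}W_k\leq1$.

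Now restrict the integral to $B_r\times B_{r-1}$. This set has measure at least $(eD)^{-2\kappa_r}$, and on it $V_k(h-h')\leq C4^{-r}(U+m)$. Jensen's inequality and $\cosh x\geq e^{|x|}/2$ give, for every outcome, every $k$ and every $\phi$,
\[
\theta\,|S_k(h_r-h_{r-1})|\leq C\theta^24^{-r}(U+m)+2\kappa_r\log(eD)+\log(2W_k).
\]
We choose $\theta=2^r\sqrt{\kappa_r}/a$ and obtain
\[
\E\max_{k\leq n}\sup_{\phi\in\Phi}|S_k(h_r-h_{r-1})|\leq C2^{-r}\sqrt{\kappa_r}\Big(\frac{m+\E U}a+a\log(eD)\Big).
\]
The assertion follows from \eqref{eq:tele} and \eqref{eq:sum}.
\end{proof}

\paragraph{Summation over the layers.}
If $v_l=0$, then $M^l=0$. Otherwise we apply Lemma \ref{lem:couple}, and then Lemma \ref{lem:chain} conditionally on $\cA$. After integration over $\cA$ we have $\E U=nv_l/2$ and $\E\Gamma\leq2nK_l\,\mu G^2$. Take
\[
m=nv_l,\qquad a=\sqrt{m/\ell},\qquad\ell=\log\big(e+2K_l\,\mu G^2/v_l\big).
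\]
By the concavity of the logarithm, $\E\|M^l\|_{n,\cG}\leq CJ\sqrt{nv_l\ell}$. The product $v_l\ell$ increases with $v_l$, and $\ell\leq C2^l$ if $v_l\geq\mu G^2/K_l$. Therefore $v_l\ell\leq C2^l(v_l+\mu G^2/K_l)$, that is,
\begin{equation}\label{eq:layer}
\E\|M^l\|_{n,\cG}\leq CJ\sqrt n\;2^{l/2}\Big(\sqrt{v_l}+\|G\|_\mu K_l^{-1/2}\Big).
\end{equation}
Since $\pi_n$ is non-increasing,
\begin{equation}\label{eq:int}
2^{l/2}\sqrt{v_l}\leq C\int_{2^{l-2}}^{2^{l-1}}\sqrt{\frac{\pi_n(t)}t}\,dt,\qquad l\geq1 .
\end{equation}
Summing \eqref{eq:layer} over $l\geq0$ proves Theorem \ref{thm:max}.\qed

\subsection{Proof of Theorem \ref{thm:donsker}}

Condition (I) implies $PG^2<\infty$. For finitely many functions, the convergence is the functional central limit theorem for stationary ergodic martingale differences (Billingsley, 1999, Theorem 18.3), combined with the Cram\'er--Wold device. Since $\cG$ is totally bounded in $L^2(\mu)$, weak convergence to a tight limit follows once we show that
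\begin{equation}\label{eq:equi}
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1{\sqrt n}\E\|M\|_{n,\cG_\delta}=0 .
\end{equation}
The last assertion of the theorem then also follows. Indeed, a tight Gaussian process has uniformly continuous paths for its intrinsic semimetric (van der Vaart and Wellner, 1996, Example 1.5.10), and here that semimetric is at most $|t-t'|^{1/2}\|G\|_P+\|g-g'\|_P$.

\paragraph{Lag one.}
Let $q=1$. Then $\pi_n$ does not depend on $n$. By \eqref{eq:layer} and \eqref{eq:int},
\[
\lim_{l_0\to\infty}\sup_n\frac1{\sqrt n}\sum_{l>l_0}\E\|M^l\|_{n,\cG}=0 .
\]
As $\|M^l\|_{n,\cG_\delta}\leq2\|M^l\|_{n,\cG}$, it suffices to prove \eqref{eq:equi} for a single layer $M^l$.

In the setting of Lemma \ref{lem:couple}, put $\rho_{j,i}=\rho_j$ if $i=i_j$, and let $\rho_{j,i}$ be a new independent random sign otherwise. Because $i_j$ is predictable, the variables $\rho_{j,i}$, $j\leq n$, $1\leq i\leq L$, are independent random signs given $\cA$. Moreover,
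\[
\sum_{j=1}^k\rho_ju(Z_{j,i_j})=\E\Big[\sum_{j=1}^n\sum_{i=1}^L\rho_{j,i}u(Z_{j,i})\,\Big|\,\cA,\rho_1,\dots,\rho_k\Big].
\]
Doob's $L^2$ inequality and the Kahane--Khintchine inequality, both applied conditionally on $\cA$, yield
\[
\E\|M^l\|_{n,\cG_\delta}\leq C\,\E\sup_{u\in\cG_\delta}\Big|\sum_{j=1}^n\sum_{i=1}^L\rho_{j,i}u(Z_{j,i})\Big| .
\]
Since $L$ is fixed, \eqref{eq:kp} gives \eqref{eq:equi}. Note that this argument used only that the pairs $(P_j,X_j)$ are identically distributed.

\paragraph{General lag.}
Let $P_j^{(q)}$ be the conditional law of $X_j$ given $\cF_{j-q}$. Take independent uniform variables $\zeta_j$, independent of $\cF_\infty$, and use $\zeta_j$ to draw $X_j'$ from $P_j$. Put $\cF_j'=\cF_j\vee\sigma(\zeta_i,i\leq j)$. Both $X_j$ and $X_j'$ are $\cF'_j$-measurable and have conditional law $P_j^{(q)}$ given $\cF'_{j-q}$. Furthermore,
\[
M_k(g)=\sum_{j=1}^k\big(g(X_j)-P_j^{(q)}g\big)-\E\Big[\sum_{j=1}^k\big(g(X'_j)-P_j^{(q)}g\big)\,\Big|\,\cF_\infty\Big].
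\]
Split each of the two sums according to the residue of $j$ modulo $q$. Each of the $2q$ resulting sums is a martingale empirical process to which the argument for lag one applies. Now \eqref{eq:equi} follows from Jensen's inequality.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}

\paragraph{Time fractions.}
For $l\geq0$ put $b_l=\min\{\pi(2^{l+3}),2^{-l}\}$ and $a_l=b_l-b_{l+1}\geq0$. The divergence of the integral gives $\sum_l2^{l/2}\sqrt{b_l}=\infty$. Since $\sqrt{b_l}\leq\sum_{k\geq l}\sqrt{a_k}$, we also have $\sum_l2^{l/2}\sqrt{a_l}=\infty$. Define $u_d=2^{-l}a_l$ for $2^l\leq d<2^{l+1}$. Then
\[
\sum_{d\geq2^l}u_d=b_l,\qquad\sum_{d\geq1}\sqrt{u_d}=\infty .
\]
Hence there are disjoint finite sets $B_1,B_2,\ldots\subset\{d:u_d>0\}$ with
\[
\sum_{d\in B_i}u_d\leq2^{-i},\qquad\sum_{d\in B_i}\sqrt{u_d}\geq i .
\]
Let $n_i\geq2^i$ be a power of two with $n_iu_d\geq1$ for all $d\in B_i$, and put $r_d=\lfloor n_iu_d\rfloor$ for $d\in B_i$. For each $i$, fix a tree of depth $|B_i|$ that is shattered by $\cC$. Fix also a point $o\in S$.

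\paragraph{The sequence.}
Let $\Theta$ be uniformly distributed on the $2$-adic integers. Let $\{\varepsilon_j,j\in\mathbb Z\}$ be independent random signs, independent of $\Theta$, and put $\cF_j=\sigma(\Theta,\varepsilon_k,k\leq j)$. The underlying transformation is the product of the rotation $\Theta\mapsto\Theta+1$ and a Bernoulli shift, and is therefore ergodic.

We say that $j$ has type $i$ if $\Theta+j\equiv2^{i-1}$ modulo $2^i$. An $i$-period is a block of $n_i$ consecutive times whose first element $j$ satisfies $\Theta+j\equiv0$ modulo $n_i$. It contains $n_i2^{-i}\geq\sum_{d\in B_i}r_d$ times of type $i$. Starting from the first of these, we group them into consecutive rounds, one round of $r_d$ times for each $d\in B_i$, in increasing order of $d$. Times that belong to no round are called idle.

In each $i$-period we descend the $i$-th tree from its root. Throughout a round, $\sigma_j$ is the point at the current node. Let $\Delta_d$ be the sum of the signs $\varepsilon_j$ over round $d$. After the round we move to the child $1$ if $\Delta_d>0$, and to the child $0$ otherwise. At idle times we put $\sigma_j=o$. Finally, let $X_j=\sigma_j$ if $\varepsilon_j=1$, and $X_j=o$ if $\varepsilon_j=-1$. This sequence is stationary, $\sigma_j$ is $\cF_{j-1}$-measurable, and
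\begin{equation}\label{eq:M}
M_k(1_A)=\frac12\sum_{j=1}^k\varepsilon_j1_A(\sigma_j)-\frac12\,1_A(o)\sum_{j=1}^k\varepsilon_j .
\end{equation}

\paragraph{The information density.}
In round $d$ the current node has depth less than $d$, so $X_j$ has at most $2^d$ possible values. Let $\mu$ spread the weight $2^{-d-1}$ uniformly over these values, for each $d\in\bigcup_iB_i$, and spread the remaining weight uniformly over the values taken at idle times. Since $\iota_j\leq-\log\mu\{X_j\}$, we have $\iota_j\leq3d$ in round $d$ and $\iota_j<3$ at idle times. A given time belongs to round $d$ with probability $r_d/n_i\leq u_d$. Therefore, if $2^l\leq t/3<2^{l+1}$,
\[
\Prob(\iota_1>t)\leq\sum_{d\geq2^l}u_d=b_l\leq\pi(t).
\]

\paragraph{Divergence.}
Put $N_i=2n_i$ and condition on $\Theta$. The set $\{1,\dots,N_i\}$ contains an $i$-period. Let $E$ be the union of the rounds of type $i$ in this period, and let $A^*\in\cC$ be a set corresponding to the path taken through the tree. Then
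\[
\sum_{j\in E}\varepsilon_j1_{A^*}(\sigma_j)=\sum_{d\in B_i}\Delta_d^+ .
\]
The summands on the right are independent, with $\E\Delta_d^+\geq c\sqrt{r_d}$ and $\Var\Delta_d^+\leq r_d$. Their sum has mean at least $c\,i\sqrt{n_i}$ and variance at most $n_i$.

The set $A^*$ depends only on the signs in $E$, whereas for $j\notin E$ the point $\sigma_j$ depends only on earlier signs outside $E$. Given the signs in $E$, the sum of $\varepsilon_j1_{A^*}(\sigma_j)$ over $j\leq N_i$, $j\notin E$, is thus a sum of martingale differences with variance at most $N_i$. The last term of \eqref{eq:M} is $O_\Prob(\sqrt{N_i})$ as well. It follows that $N_i^{-1/2}M_{N_i}(1_{A^*})\to\infty$ in probability.

\paragraph{Half-lines.}
Choose the trees by bisection in disjoint subintervals of $(1,2)$, put $\sigma_j=1$ at idle times, and let $X_j=\sigma_j\varepsilon_j$. For $A=(-\infty,x]$ with $x\in(1,2)$, formula \eqref{eq:M} holds with $1_A(o)$ replaced by $1$, and the proof is unchanged. All nodes are now distinct. The past observations therefore reveal the past signs and the visits to the root of each tree. Since $|B_i|\geq2$, these visits determine $\Theta$ modulo $n_i$. Hence $\cF_j=\sigma(X_i,i\leq j)$.\qed

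\begin{proof}[Proof of Corollary \ref{cor:kl}]
Since $\E\iota_j^-\leq1$, we have $n^{-1}\sum_j\E\iota_j^+\leq I+1$, and so $\sum_l2^lv_l\leq3+2I$. Let $l_0$ be the smallest integer with $2^{l_0}\geq n$. By \eqref{eq:layer} and the Cauchy--Schwarz inequality, the layers $l\leq l_0$ contribute at most $CJ\sqrt{n(l_0+1)(1+I)}$. The others contribute at most $2\sum_j\Prob(\iota_j>n)\leq2\min\{n,I+1\}\leq2\sqrt{n(I+1)}$.

For the lower bound, descend a single tree during the times $1,\dots,n$, with rounds of lengths $r_d=\lfloor n/(2d^2\log n)\rfloor$, $d\leq n^{1/4}$. Define $X_j$ and $\mu$ as above. The average of the $\E\iota_j$ is at most $3+3\sum_ddr_d/n\leq C$. By \eqref{eq:M}, $\E M_n(1_{A^*})\geq c\sum_d\sqrt{r_d}-\sqrt n\geq c\sqrt{n\log n}$ for large $n$.
\end{proof}

\section{Change-point problem}\label{sec:cp}

We now test whether real-valued observations $X_1,\dots,X_n$ undergo a shift in location. Put $w(x,y)=\frac12\sign(y-x)$. The Wilcoxon test rejects for large values of $\max_k|W_n(k)|$, where
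\[
W_n(k)=\sum_{i=1}^k\sum_{j=k+1}^nw(X_i,X_j).
\]
For subordinated Gaussian sequences, the normalization and the limit of this statistic depend on the memory (Dehling et al., 2013). Betken and Kulik (2017) obtained a result of the same type for the LMSV model. They observed that their limit vanishes for normal innovations, so that it provides no critical values in that case.

We extend $w$ bilinearly to finite signed measures, and put $\bar W_n(k)=\sum_{i\leq k<j\leq n}w(P_i,P_j)$. The following theorem shows that all the memory is contained in $\bar W_n$.

\begin{theorem}\label{thm:wil}
Assume that $\{X_j\}$ is stationary and ergodic, satisfies {\rm (I)} with $G=1$, and has a continuous marginal distribution function $F$. Let $B^\circ$ be a Brownian bridge.
\begin{enumerate}
\item With $\xi_j=F(X_j)-P_jF$,
\[
\max_{k\leq n}\Big|W_n(k)-\bar W_n(k)+n\sum_{j=1}^k\xi_j-k\sum_{j=1}^n\xi_j\Big|=o_\Prob(n^{3/2}).
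\]
\item If all $P_j$ are symmetric about the same constant, then, in $\ell^\infty([0,1])$,
\[
\sqrt{12}\,n^{-3/2}\,W_n(\lfloor nt\rfloor)\Rightarrow B^\circ(t).
\]
\item Assume in addition that $P_j$ has a Lebesgue density $f_j$ with $\E\|f_1\|_{L^2(\R)}<\infty$, and let $f$ be the marginal density. If the observations after time $\lfloor n\tau\rfloor$ are shifted by $\beta/\sqrt n$, the limit in part 2 becomes
\[
B^\circ(t)+\sqrt{12}\,\beta\,(t\wedge\tau)(1-t\vee\tau)\int f^2(x)\,dx .
\]
\end{enumerate}
\end{theorem}

The limits in parts 2 and 3 are those for an i.i.d.\ sample from $F$. The test can thus be carried out with the quantiles of the Kolmogorov distribution. It needs no estimate of a memory parameter, a Hermite rank or a tail index, and no self-normalization.

\begin{proof}
Put $N_k=\sum_{j\leq k}\delta_{X_j}$ and $\bar N_k=\sum_{j\leq k}P_j$, and regard $M_k=N_k-\bar N_k$ as a signed measure of total mass zero. Define
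\[
m_k(y)=w(M_k,\delta_y)=\tfrac12\big\{M_k((-\infty,y))+M_k((-\infty,y])\big\}.
\]
Since $w$ is antisymmetric, $W_n(k)=w(N_k,N_n)$ and $\bar W_n(k)=w(\bar N_k,\bar N_n)$. Hence
\begin{equation}\label{eq:W}
W_n(k)=\bar W_n(k)+\int m_k\,dN_n-\int m_n\,d\bar N_k .
\end{equation}
We apply Theorem \ref{thm:donsker} to the open and closed half-lines. It shows that $n^{-1/2}m_k(y)$ is bounded in probability and asymptotically equicontinuous with respect to $|F(y)-F(y')|$, both uniformly in $k\leq n$.

Partition the line into finitely many intervals of $P$-measure at most $\delta$. For each of these intervals $A$, the ergodic theorem gives $\max_{k\leq n}|N_k(A)-kP(A)|=o(n)$ almost surely, and the same holds for $\bar N_k$. We approximate $m_k$ by a step function on this partition and let first $n\to\infty$ and then $\delta\to0$. This shows that $N_n$ and $\bar N_k$ may be replaced in \eqref{eq:W} by $nP$ and $kP$, with an error $o_\Prob(n^{3/2})$ uniformly in $k$. Since $w(\delta_x,P)=\frac12-F(x)$, we have $\int m_k\,dP=-\sum_{j\leq k}\xi_j$. This proves part 1.

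Under symmetry, $w(P_i,P_j)=0$ and $P_jF=\frac12$. Thus $\bar W_n=0$, and the $\xi_j=F(X_j)-\frac12$ are stationary ergodic martingale differences with variance $1/12$. Part 2 follows.

For part 3, put $k_0=\lfloor n\tau\rfloor$ and $\Delta=\beta/\sqrt n$, and mark the quantities for the shifted observations by a star. Then
\[
m_k^*(y)=m_{k\wedge k_0}(y)+(m_k-m_{k\wedge k_0})(y-\Delta).
\]
Since $F$ is uniformly continuous, $m_k^*-m_k=o_\Prob(\sqrt n)$ uniformly in $k$ and $y$. The laws of large numbers used above remain valid for $N_k^*$ and $\bar N_k^*$, by comparison with slightly larger and smaller intervals. Hence part 1 holds for $W_n^*$ and $\bar W_n^*$, with the same $\xi_j$. By symmetry, only pairs on different sides of $k_0$ contribute to $\bar W_n^*$, so that
\[
\bar W_n^*(k)=\int_0^\Delta\int_\R\Big(\sum_{i\leq k\wedge k_0}f_i(y+s)\Big)\Big(\sum_{k\vee k_0<j\leq n}f_j(y)\Big)\,dy\,ds .
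\]
The ergodic theorem for random elements of $L^2(\R)$ gives $\max_{k\leq n}\|\sum_{j\leq k}f_j-kf\|_{L^2(\R)}=o(n)$ almost surely. As translation is continuous in $L^2(\R)$, we conclude that $n^{-3/2}\bar W_n^*(\lfloor nt\rfloor)\to\beta(t\wedge\tau)(1-t\vee\tau)\int f^2$ uniformly in $t$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Long memory stochastic volatility}

Consider \eqref{eq:vol} and \eqref{eq:lmsv}. Let $k$ be the first index with $c_k\neq0$, and put $q=k+1$ and $\tilde X_j=(Y_j,\varepsilon_j)$. Given $\cF_{j-q}$, the variable $Y_j$ is normal with variance $c_k^2$, and $\varepsilon_j$ is independent of it. If $\mu$ is the marginal law of $\tilde X_j$, then
\[
\iota\leq\tfrac12Y_q^2-\log|c_k| .
\]
Thus $\iota$ has an exponential tail. By H\"older's inequality, (I) holds whenever $\E G^{2+\delta}(X_1)<\infty$ for some $\delta>0$.

\medskip\noindent\textbf{Martingale part:} Theorem \ref{thm:donsker} applies to every class with $J<\infty$ and such an envelope. Nothing further is required of the function $\sigma$, the coefficients $c_k$, the law of $\varepsilon_j$ or the leverage.

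\medskip\noindent\textbf{Wilcoxon:} If $\sigma(Y_1)>0$ almost surely and $\varepsilon_1$ has a continuous symmetric law, part 2 of Theorem \ref{thm:wil} applies. Part 3 applies if, in addition, $\varepsilon_1$ has a square integrable density and $\E\sigma^{-1/2}(Y_1)<\infty$. When $\Var(X_1)<\infty$, the standardized CUSUM process has a limit of the same form, with $\Var(X_1)^{-1/2}$ in place of $\sqrt{12}\int f^2$. The asymptotic relative efficiency of the Wilcoxon test is then the classical value $12\Var(X_1)(\int f^2)^2$.

\subsection{General volatility}

Consider a stationary ergodic model \eqref{eq:vol} with $\sigma_j>0$, in which $\varepsilon_1$ has a density bounded by $b$. Let $\mu$ have the density $\frac12(1+|x|)^{-2}$. Then
\[
\iota_1\leq\log(2b)+|\log\sigma_1|+2\log(1+|X_1|).
\]
Hence (I) holds with $G=1$ as soon as $\log\sigma_1$ and $\log^+|\varepsilon_1|$ are square integrable. This includes the stationary GARCH and ARCH($\infty$) models with positive intercept, a bounded innovation density and a finite moment of some positive order. If $\varepsilon_1$ is symmetric, the Wilcoxon test has the Kolmogorov limit in all these models, regardless of the dependence in $\{\sigma_j\}$.

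\section*{Supplementary Material}

Sections \ref{sec:S1} and \ref{sec:S2} contain the proofs of Lemmas \ref{lem:couple} and \ref{lem:code}.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Proof of Lemma \ref{lem:couple}}\label{sec:S1}

Write $A_j=A_{j,l}$. The quantity $\|M^l\|_{n,\mathcal U}$ is a function of $(P_j,X_j)_{j\leq n}$, so it suffices to construct a sequence with the same joint law. We do this recursively. Given the earlier pairs, we draw $P_j$ from its conditional law by means of a new uniform variable. It remains to draw $X_j$ from $P_j$.

\paragraph{One draw.}
Take independent proposals $Z_1,\dots,Z_L$ with law $\mu$, and accept $Z_i$ with probability $p_j(Z_i)1_{A_j}(Z_i)/L\leq1$. The first accepted proposal has the sub-probability law $\gamma P_j|_{A_j}$, where
\[
\gamma=\frac1L\sum_{i=0}^{L-1}\Big(1-\frac{P_j(A_j)}L\Big)^i\geq\frac1L\sum_{i=0}^{L-1}\Big(1-\frac iL\Big)\geq\frac12 .
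\]
We retain it with probability $1/(2\gamma)$. Let $\hat X$ be the retained proposal, and put $\hat X=\partial$ if there is none. On $S$, the law of $\hat X$ is $\frac12P_j|_{A_j}$. If $\hat X\neq\partial$, put $X=\hat X$. Otherwise draw $X$ from the normalized version of $P_j-\frac12P_j|_{A_j}$. Then $X$ has law $P_j$ and, conditionally on $P_j$ and the earlier pairs,
\begin{equation}\label{eq:draw}
\E[u(\hat X)\mid X]=\tfrac12(u1_{A_j})(X),\qquad\E u(\hat X)=\tfrac12P_j(u1_{A_j}).
\end{equation}

\paragraph{Symmetrization.}
At step $j$ we make two such draws, $(\hat X_j^+,X_j^+)$ and $(\hat X_j^-,X_j^-)$, each with its own new proposals and uniform variables. We take a new random sign $\rho_j$ and put $X_j=X_j^{\rho_j}$. Later steps depend on step $j$ only through $(P_j,X_j)$. With $\mathcal B=\sigma(P_j,X_j,j\leq n)$, we therefore get from \eqref{eq:draw} that
\[
\E\big[\rho_j\big(u(\hat X_j^+)-u(\hat X_j^-)\big)\,\big|\,\mathcal B\big]=\E\big[u(\hat X_j^{\rho_j})-u(\hat X_j^{-\rho_j})\,\big|\,\mathcal B\big]=\tfrac12\big((u1_{A_j})(X_j)-P_j(u1_{A_j})\big).
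\]
Exchanging the two draws and reversing all signs leaves the law of the construction unchanged. Hence Jensen's inequality yields
\[
\E\|M^l\|_{n,\mathcal U}\leq4\,\E\max_{k\leq n}\sup_{u\in\mathcal U}\Big|\sum_{j=1}^k\rho_ju(\hat X_j^+)\Big| .
\]
Let $\cA$ be generated by all proposals and uniform variables. Let $Z_{j,i}$ be the proposals for $\hat X_j^+$, and let $i_j$ be the index of the retained one, with $i_j=0$ if there is none. Then $i_j$ is determined by $\cA$ and $\rho_1,\dots,\rho_{j-1}$. Finally, the second identity in \eqref{eq:draw} with $u=G^2$ gives $\E\sum_jG^2(\hat X_j^+)=nv_l/2$.\qed

\section{Proof of Lemma \ref{lem:code}}\label{sec:S2}

We construct a random function $h$, using only $\Phi$ and $\lambda$, and take $\nu_r$ to be its law.

\paragraph{A weak guess.}
Fix $s\in(0,1]$ and put $k=\lceil2592(2+H(s))\rceil$. For every tuple $x$ of points of $\Lambda$, fix an $s$-net $\mathcal N(x)\subset\Phi$ for the empirical measure of $x$. We choose it of cardinality at most $e^{H(s)}$ and independently of the order of the points. A \emph{guess at scale $s$} is obtained by drawing $x$ from $\lambda^k$, and then drawing $g$ uniformly from $\mathcal N(x)$. We claim that, for every $\phi\in\Phi$ and every probability measure $Q\leq D\lambda$,
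\begin{equation}\label{eq:weak}
\Prob\big(Q(|\phi-g|>48s)\leq\tfrac19\big)\geq\tfrac12D^{-k}e^{-H(s)} .
\end{equation}

Choose $g_x\in\mathcal N(x)$ within distance $s$ of $\phi$ for the empirical measure of $x$. Let $\alpha$ be the $Q^k$-measure of the set of $x$ with $Q(|\phi-g_x|>48s)>1/9$. Since $\lambda^k\geq D^{-k}Q^k$, it suffices to show that $\alpha\leq1/2$.

Let $x$ and $y$ be independent with law $Q^k$. By Chebyshev's inequality, the event that $|\phi-g_x|(y_i)>48s$ for at least $k/18$ indices $i$ has probability at least $\alpha/2$. On this event, choose $g'\in\mathcal N(x,y)$ within distance $s$ of $g_x$ for the empirical measure of all $2k$ points. At most $k/72$ of these points satisfy $|g_x-g'|>12s$, and at most $k/144$ of the $x_i$ satisfy $|\phi-g_x|>12s$. For the set $B=\{|\phi-g'|>24s\}$ we obtain
\begin{equation}\label{eq:swap}
\sum_{i=1}^k\big(1_B(y_i)-1_B(x_i)\big)\geq\frac k{18}-\frac k{72}-\frac k{144}\geq\frac k{36} .
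\end{equation}
Exchanging each pair $(x_i,y_i)$ independently with probability $1/2$ changes neither the law of $(x,y)$ nor the net $\mathcal N(x,y)$. By Hoeffding's inequality, the probability that the sum in \eqref{eq:swap} is at least $k/36$ for some $g'\in\mathcal N(x,y)$ is at most $\exp(H(s)-k/2592)\leq e^{-2}$. Thus $\alpha\leq2e^{-2}<1/2$, which proves \eqref{eq:weak}.

\paragraph{Boosting.}
Let $g_1,\dots,g_R$ be independent guesses at scale $s$, and let $\tilde g$ be their pointwise lower median. Fix $\phi\in\Phi$ and $Q\leq D\lambda$. For $\omega\in\Lambda$, let $e_t(\omega)$ be the number of $t'\leq t$ with $|\phi-g_{t'}|(\omega)>48s$. Let $Q_t$ be the probability measure proportional to $4^{e_t}Q$. It depends only on $g_1,\dots,g_t$ and satisfies $Q_t\leq4^RD\lambda$. By successive conditioning and \eqref{eq:weak}, the event
\[
Q_{t-1}(|\phi-g_t|>48s)\leq\tfrac19\qquad\text{for all }t\leq R
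\]
has probability at least
\begin{equation}\label{eq:cost}
\Big(\tfrac12(4^RD)^{-k}e^{-H(s)}\Big)^R\geq(eD)^{-CR^2(1+H(s))} .
\end{equation}
On this event, each step multiplies $\int4^{e_t}dQ$ by at most $1+3/9$, so that $\int4^{e_R}dQ\leq(4/3)^R$. If $|\phi-\tilde g|(\omega)>48s$, then $e_R(\omega)\geq R/2$. Markov's inequality gives
\begin{equation}\label{eq:boost}
Q(|\phi-\tilde g|>48s)\leq(2/3)^R .
\end{equation}

\paragraph{Combining the scales.}
Fix $r\geq1$. For $i=1,\dots,r$, construct independent medians $\tilde g_i$ with $s=2^{-i}$ and $R=6(r-i+1)$. For $\omega\in\Lambda$ put
\[
I_0(\omega)=[-1,1],\qquad I_i(\omega)=\big[\tilde g_i(\omega)-48\cdot2^{-i},\ \tilde g_i(\omega)+48\cdot2^{-i}\big].
\]
Let $h(\omega)$ be the midpoint of the last non-empty intersection $I_0(\omega)\cap\dots\cap I_i(\omega)$, $i\leq r$. The law $\nu_r$ of $h$ is finitely supported and does not depend on $\phi$, $Q$ or $D$.

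We have $(2/3)^6\leq1/8$. By \eqref{eq:cost} and \eqref{eq:boost}, with probability at least $(eD)^{-\kappa_r}$,
\[
Q\{\omega:\phi(\omega)\notin I_i(\omega)\}\leq8^{-(r-i+1)},\qquad i=1,\dots,r .
\]
If $i$ is the first index with $\phi(\omega)\notin I_i(\omega)$, then both $\phi(\omega)$ and $h(\omega)$ lie in $I_{i-1}(\omega)$, an interval of length at most $96\cdot2^{-(i-1)}$. If there is no such index, both lie in $I_r(\omega)$. On the above event, therefore,
\[
\|\phi-h\|_Q^2\leq96^2\Big(4^{-r}+\sum_{i=1}^r4^{-(i-1)}8^{-(r-i+1)}\Big)\leq2\cdot96^2\cdot4^{-r}\leq\big(136\cdot2^{-r}\big)^2 .
\]
This proves the lemma.\qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Adams, T. M. and Nobel, A. B. (2010). Uniform convergence of Vapnik--Chervonenkis classes under ergodic sampling. \emph{Ann. Probab.} 38.

Alon, N., Ben-Eliezer, O., Dagan, Y., Moran, S., Naor, M. and Yogev, E. (2021). Adversarial laws of large numbers and optimal regret in online classification. \emph{Proc. STOC}.

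Audibert, J.-Y. and Bousquet, O. (2007). Combining PAC-Bayesian and generic chaining bounds. \emph{J. Mach. Learn. Res.} 8.

Bae, J. and Levental, S. (1995). Uniform CLT for Markov chains and its invariance principle: a martingale approach. \emph{J. Theoret. Probab.} 8.

Ben-David, S., P\'al, D. and Shalev-Shwartz, S. (2009). Agnostic online learning. \emph{Proc. COLT}.

Betken, A. and Kulik, R. (2017). Testing for change in stochastic volatility with long range dependence. arXiv:1706.06351.

Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley.

Blanchard, M., Shetty, A. and Rakhlin, A. (2026). Characterizing online and private learnability under distributional constraints via generalized smoothness. arXiv:2602.20585.

Block, A., Dagan, Y., Golowich, N. and Rakhlin, A. (2022). Smoothed online learning is as easy as statistical learning. \emph{Proc. COLT}.

Block, A., Dagan, Y. and Rakhlin, A. (2021). Majorizing measures, sequential complexities, and online learning. \emph{Proc. COLT}.

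Block, A. and Polyanskiy, Y. (2023). The sample complexity of approximate rejection sampling with applications to smoothed online learning. arXiv:2302.04658.

Breidt, F. J., Crato, N. and de Lima, P. (1998). The detection and estimation of long memory in stochastic volatility. \emph{J. Econometrics} 83.

Dehling, H., Rooch, A. and Taqqu, M. S. (2013). Non-parametric change-point tests for long-range dependent data. \emph{Scand. J. Stat.} 40.

Dudley, R. M. (1978). Central limit theorems for empirical measures. \emph{Ann. Probab.} 6.

Freund, Y. (1995). Boosting a weak learning algorithm by majority. \emph{Inform. and Comput.} 121.

Haghtalab, N., Roughgarden, T. and Shetty, A. (2021). Smoothed analysis with adaptive adversaries. \emph{Proc. FOCS}.

Hanneke, S., Kontorovich, A. and Sadigurschi, M. (2019). Sample compression for real-valued learners. \emph{Proc. ALT}.

Koltchinskii, V. I. (1981). On the central limit theorem for empirical measures. \emph{Theory Probab. Math. Statist.} 24.

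Koul, H. L. and Ossiander, M. (1994). Weak convergence of randomly weighted dependent residual empiricals with applications to autoregression. \emph{Ann. Statist.} 22.

Koul, H. L. and Stute, W. (1999). Nonparametric model checks for time series. \emph{Ann. Statist.} 27.

Ledoux, M. and Talagrand, M. (1986). Conditions d'int\'egrabilit\'e pour les multiplicateurs dans le TLC banachique. \emph{Ann. Probab.} 14.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35.

Levental, S. (1989). A uniform CLT for uniformly bounded families of martingale differences. \emph{J. Theoret. Probab.} 2.

Littlestone, N. (1988). Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Mach. Learn.} 2.

Moran, S. and Yehudayoff, A. (2016). Sample compression schemes for VC classes. \emph{J. ACM} 63.

Nishiyama, Y. (2000). Weak convergence of some classes of martingales with jumps. \emph{Ann. Probab.} 28.

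Pollard, D. (1982). A central limit theorem for empirical processes. \emph{J. Austral. Math. Soc. Ser. A} 33.

Rakhlin, A., Sridharan, K. and Tewari, A. (2011). Online learning: stochastic and constrained adversaries. arXiv:1104.5070.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Wu, W. B. (2003). Empirical processes of long-memory sequences. \emph{Bernoulli} 9.

\endgroup
\end{document}
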